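\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\large\bf Christoffel--Darboux matrices and the Faber--Manteuffel
problem for multiple recursions}
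\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We determine all complex matrices whose orthogonal Krylov bases can be
generated from a prescribed number of recent basis vectors and a prescribed
number of auxiliary vectors. The Faber--Manteuffel theorem is the case with no
auxiliary vector. The answer follows from an exact formula for the generic rank
of the Christoffel--Darboux matrices. In particular, the sufficient condition of
Barth and Manteuffel is necessary for nonderogatory matrices, and must be
enlarged by one more polynomial in general. We also show that the spectral curve
is a line or a circle when the minimal polynomial has large degree, and we find
the storage needed by GMRES, essentially up to a factor two.

\tableofcontents

\section{Introduction}

Let $A$ be a linear operator on a finite-dimensional complex inner product
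space, and let $v$ be a vector. Orthonormalizing $v,Av,A^2v,\dots$ produces the
Arnoldi vectors $v_0,v_1,\dots$, which satisfy
\begin{equation}\label{arnoldi}
Av_b=\sum_{a=0}^{b+1}Q_{ab}\,v_a .
\end{equation}
The optimal Krylov solvers, such as conjugate gradients and GMRES \cite{SS}, are
built on this basis. For a Hermitian $A$ the sum has three terms. For a general
$A$ it involves all the earlier vectors, so that the storage grows at every
step. In 1981 Golub asked when this growth can be avoided.

For a single recurrence the answer is the theorem of Faber and Manteuffel
\cite{FM} (see \cite{LS,FLT} for its history and other proofs). Let $d$ be the
degree of the minimal polynomial of $A$. The basis can be generated by an
$(\ell+2)$-term recurrence for every $v$ if and only if $d\le\ell+2$ or
\begin{equation}\label{FMcond}
A^*=p(A),\qquad \deg p\le \ell .
\end{equation}

This does not settle the question of storage. For a unitary $A$ the sum
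\eqref{arnoldi} is usually full, and yet Gragg \cite{Gragg} generated the basis
with a single auxiliary vector; Jagels and Reichel \cite{JR} derived from this a
solver for shifted unitary matrices. Barth and Manteuffel \cite{BM} then
introduced general \emph{multiple recursions}. They proved that a short one
exists as soon as
\begin{equation}\label{BMcond}
A^*q(A)-p(A)\quad\hbox{has low rank}
\end{equation}
for polynomials $p$ and $q\ne0$ of low degree. Algorithms for such matrices were
developed in \cite{BR,BMV}, and Liesen \cite{Liesen} studied the case where $A^*$
is a rational function of $A$. These works start from a sufficient condition.
Necessary conditions were obtained for restricted forms of the recursion in
\cite{Barth}. To our knowledge, the characterization of all matrices that have a
short multiple recursion has remained open.

We give that characterization here, for every matrix and every length of
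recursion.

The language of windows and Christoffel--Darboux matrices comes from the work of Berg\`ere and Eynard on the 2-matrix model
\cite{BE}, which builds on \cite{BEH}. There, a family of biorthogonal
polynomials carries two recursion matrices $Q$ and $P$. Their commutators with
the projector on the first $k$ polynomials, called Christoffel--Darboux matrices,
have a size independent of $k$. Large objects can therefore be folded onto a
small window, and the spectral curve of the window can be read from a mixed
correlation function of the two matrices. In \cite{BE} the relations between $Q$
and $P$ are given, and the window is a consequence. We go in the other direction.
Our $Q$ is the matrix in \eqref{arnoldi}, our $P$ is its adjoint, and the window
is the memory of an algorithm. We show that a small window for every $v$ forces a
relation between $A$ and $A^*$. The proofs use no result of \cite{BE} or
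\cite{FM}.

\subsection{Plan}

\begin{itemize}
\item Section \ref{secdef} introduces the Arnoldi polynomials, the
Christoffel--Darboux matrices and the defect of $A$.
\item Section \ref{secwin} identifies the size of the window with a rank, and
folds the recurrence onto it.
\item Section \ref{secmixed} expresses that rank through the mixed correlation
function, and contains the main theorem.
\item Section \ref{seccurve} determines the spectral curve.
\item Section \ref{secsolver} treats solvers with an arbitrary use of their
memory.
\item Section \ref{secex} gives examples.
\item The longer proofs are in the appendices.
\end{itemize}

\subsection{Main results}

Everything is governed by the integer
\begin{equation}\label{defdelta}
\delta_\ell(A)=\min\Big\{\deg g+\max(\deg p-\ell,\deg q)
+\rk\, g(A)^*\big(A^*q(A)-p(A)\big)\Big\},
\end{equation}
where the minimum is over polynomials $g,p,q$ with $g\ne0$ and $q\neq0$.

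\begin{itemize}
\item Theorem \ref{thrank}: for generic $v$ and $k+\ell\le j\le d$,
\[
\rk\,(Q_{ab})_{a<k,\;k+\ell\le b<j}=\min\big(k,\;j-k-\ell,\;\delta_\ell(A)\big).
\]
\item Theorem \ref{thmain}: the basis can be generated, for every $v$, from the
last $\ell+1$ basis vectors and $t$ auxiliary vectors if and only if
\[
\delta_\ell(A)\le t\qquad\hbox{or}\qquad d\le 2t+\ell+2 .
\]
For $t=0$ this is the Faber--Manteuffel theorem. For nonderogatory $A$ one can
take $g=1$, so that \eqref{BMcond} is necessary. For other matrices it need not be
(Section \ref{exblock}).
\item Corollary \ref{corcircle}: let $r\geq1$ and $d\ge\max(r^2+2,2r+3)$. If
$\ell+t\le r$, such a recursion exists only for shifted and scaled Hermitian or
unitary matrices, up to a perturbation of rank less than $r$ and the deflation of
fewer than $r$ eigenvalues. A threshold of order $r^2$ is necessary.
\item Theorem \ref{thsolver}: $\delta_0(A)+2$ stored vectors suffice to produce
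the GMRES iterates with one product by $A$ per step. If $m$ vectors suffice, then
$\delta_0(A)\le 2m-1$ or $d\le 4m+1$.
\end{itemize}

\section{Definitions and notations about Arnoldi polynomials}\label{secdef}

\subsection{Krylov spaces}

The space is $\cH$. Its inner product $\ip{\cdot}{\cdot}$ is arbitrary and linear
in the first variable, and $A^*$ is the adjoint for this inner product. The
minimal polynomial of $A$ is $\chi$, and $d=\deg\chi$. We call $A$ nonderogatory
if $d=\dim\cH$. We write $\cP_k$ for the polynomials of degree less than $k$, with
$\deg0=-\infty$, and
\[
\cK_k(v)=\{f(A)v:\ f\in\cP_k\},\qquad \cK(v)=\bigcup_k\cK_k(v),\qquad
d(v)=\dim\cK(v).
\]
A property holds for \emph{generic} $v$ if it holds outside the zero set of a
nonzero polynomial in $v$ and $\bar v$. Finitely many generic properties hold
together at some point of any ball. We have $d(v)\le d$, with equality for
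generic $v$.

The Arnoldi vectors are $v_a=\psi_a(A)v$, where $\deg\psi_a=a$ and $0\le a<d(v)$.
For other values of $a$ we put $v_a=0$. The orthogonal projector onto $\cK_k(v)$
is $\Pi_k$, with $\Pi_k=0$ for $k\le0$.

\subsection{The matrices $Q$ and $P$}

Let $Q$ be the restriction of $A$ to $\cK(v)$, and let $P=Q^*$. The entries
$Q_{ab}=\ip{Av_b}{v_a}$ vanish for $a>b+1$, and $Q_{b+1,b}\ne0$ for
$0\le b<d(v)-1$. Since $Q$ has a cyclic vector,
\begin{equation}\label{corank}
\dim\ker f(Q)\le\deg f\qquad (f\neq0).
\end{equation}

\subsection{Christoffel--Darboux matrices}

These are the commutators
\[
[\Pi_k,Q]=\Pi_kQ(1-\Pi_k)-(1-\Pi_k)Q\Pi_k .
\]
The second term consists of the single entry $Q_{k,k-1}$. The first term is the
upper right corner of $Q$. Fix an integer $\ell\ge0$. We leave out the first
$\ell$ columns of this corner, stop before column $j$, and write
\begin{equation}\label{corner}
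C_{k,j}(v)=(Q_{ab})_{0\le a<k,\;k+\ell\le b<j}.
\end{equation}
An empty matrix has rank $0$.

\subsection{Pairs of polynomials and the defect}

For a pair $z=(p,q)$ of polynomials we set
\[
\deg_\ell z=\max(\deg p-\ell,\deg q),\qquad \Phi(z)=A^*q(A)-p(A).
\]
The pairs with $\deg_\ell z<k$ form the space $\cF_k=\cP_{k+\ell}\times\cP_k$, of
dimension $2k+\ell$ for $k\ge0$. For a polynomial $f$ we have
$\Phi(fz)=\Phi(z)f(A)$.

We call the number $\delta_\ell(A)$ in \eqref{defdelta} the \emph{defect} of $A$.
It vanishes exactly when \eqref{FMcond} holds. If $A$ is nonderogatory, then
\eqref{corank} gives $\rk\Phi(z)\le\deg g+\rk g(A)^*\Phi(z)$, so the minimum is
attained with $g=1$.

\section{Windows}\label{secwin}

\subsection{Multiple recursions}

\begin{definition}\label{defrec}
The vector $v$ has an \emph{$(\ell,t)$-recursion} if there are subspaces $\cW_b$
of dimension at most $t$, for $0\le b\le d(v)-2$, such that $\cW_0=0$ and
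\begin{align}
v_{b+1}&\in\spn(Av_b,v_b,\dots,v_{b-\ell})+\cW_b, \label{rec1}\\
\cW_b&\subset\cW_{b-1}+\C\,v_{b-1-\ell}\qquad(b\ge1). \label{rec2}
\end{align}
We say that $A$ has an $(\ell,t)$-recursion if every $v\ne0$ has one.
\end{definition}

The \emph{window} $\cW_b$ is the span of the auxiliary vectors. The coefficients
implicit in \eqref{rec1} and \eqref{rec2} may depend on $b$ and $v$ in any way.
An $(\ell,0)$-recursion is an $(\ell+2)$-term recurrence. The recursions of
\cite{Gragg,BM} have the above form. Moving $v_{b-1},\dots,v_{b-\ell}$ into the
window turns an $(\ell,t)$-recursion into a $(0,\ell+t)$-recursion.

The next lemma is the usual realization of a quasiseparable matrix \cite{DV,EG}.

\begin{lemma}\label{lemwin}
The vector $v$ has an $(\ell,t)$-recursion if and only if
$\rk C_{k,d(v)-1}(v)\le t$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Suppose that the recursion exists, and let $k+\ell\le b\le d(v)-2$. By
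\eqref{rec2}, $\cW_b\subset\cK_b(v)$, so the coefficient of $Av_b$ in
\eqref{rec1} is not zero. Since $\Pi_kv_a=0$ for $a\ge k$, we obtain
$\Pi_kAv_b\in\Pi_k\cW_b\subset\Pi_k\cW_{k+\ell}$. These vectors are the columns
of $C_{k,d(v)-1}$, whose rank is thus at most $t$.

Conversely, put $\cW_b=\spn\{\Pi_{b-\ell}Av_c:\ b\le c\le d(v)-2\}$. This space
is zero for $b\le\ell$, and has dimension $\rk C_{b-\ell,d(v)-1}$ otherwise.
Equation \eqref{arnoldi} gives \eqref{rec1}. The range of
$\Pi_{b-\ell}-\Pi_{b-1-\ell}$ is $\C v_{b-1-\ell}$, which gives \eqref{rec2}.
\end{proof}

\subsection{Folding}

A relation between $A$ and $A^*$ provides an explicit window. For $g=1$ this is
the sufficiency result of \cite{BM}.

\begin{theorem}\label{thfold}
Let $g,q\ne0$, and put
\[
R=\Phi(p,q),\quad \kappa=\rk g(A)^*R,\quad
\ell'=\max(\ell,\deg p-\deg q),\quad t'=\deg g+\deg q+\kappa .
\]
For each $v$ there are linear forms $L_1,\dots,L_{t'}$ on $\C[x]$ such that the
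kernels
\[
y_k^{(i)}=\sum_{a<k}\overline{L_i(\psi_a)}\;v_a
\]
satisfy $\Pi_kAv_b\in\spn(y_k^{(1)},\dots,y_k^{(t')})$ whenever $b\ge k+\ell'$.
In particular, for all $v$, $k$ and $j$,
\begin{equation}\label{upper}
\rk C_{k,j}(v)\le\delta_\ell(A).
\end{equation}
\end{theorem}

\begin{proof}
Divide a polynomial $\psi$ by $q$, as $\psi=qf+\sigma$ with $\deg\sigma<\deg q$.
We take as $L_i(\psi)$ the $\deg q$ coefficients of $\sigma$, the numbers
$\ip{Rf(A)v}{A^cv}$ for $0\le c<\deg g$, and the $\kappa$ coordinates of
$g(A)^*Rf(A)v$ in a basis of $\ran g(A)^*R$.

We may assume $k\le b<d(v)$. For $\psi\in\cP_k$ we have
$L_i(\psi)=\ip{\psi(A)v}{y_k^{(i)}}$. Suppose that all these numbers vanish. Then
$\psi=qf$. Moreover $Rf(A)v$ is orthogonal to every $h(A)v$, as one sees by
dividing $h$ by $g$. Since $\deg pf<k+\ell'\le b$,
\[
\ip{\psi(A)v}{Av_b}=\ip{p(A)f(A)v+Rf(A)v}{v_b}=0 .
\]
So a vector of $\cK_k(v)$ which is orthogonal to all the $y^{(i)}_k$ is
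orthogonal to $Av_b$. This is the first claim.

At most $\ell'-\ell$ columns of $C_{k,j}$ have $b<k+\ell'$. Hence its rank is at
most $t'+\ell'-\ell=\deg g+\deg_\ell(p,q)+\kappa$, which gives \eqref{upper}.
\end{proof}

\section{Mixed correlation function}\label{secmixed}

The matrix $Q$ depends on $v$ in a complicated way. To prove a converse of
\eqref{upper} we pass to the mixed correlation function of $A$ and $A^*$,
\[
W(x,y)=\big\langle (x-A)^{-1}v,\;(\bar y-A)^{-1}w\big\rangle
=\sum_{a,b\ge0}\frac{\ip{A^av}{A^bw}}{x^{a+1}y^{b+1}},
\]
which is linear in $v$ and in $\bar w$.

\subsection{Rank of the Christoffel--Darboux matrices}

For a pair $z=(p,q)$, the coefficient of $x^{-1}y^{-b-1}$ in
$\big(yq(x)-p(x)\big)W(x,y)$ is $\ip{\Phi(z)v}{A^bw}$. These coefficients define
a linear map
\[
M_{k,j}(v,w):\cF_k\to\C^j,\qquad
z\mapsto\big(\ip{\Phi(z)v}{A^bw}\big)_{0\le b<j}.
\]

\begin{lemma}\label{lemmixed}
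Let $k\ge0$ and $k+\ell\le j\le d$. For generic $v$,
\[
k+\ell+\rk C_{k,j}(v)=\max_{u,w\in\cH}\rk M_{k,j}(u,w).
\]
\end{lemma}

\begin{proof}
Let $d(v)=d$. The rank of $M_{k,j}(v,v)$ is the dimension of
$\Pi_j\big(\cK_{k+\ell}(v)+A^*\cK_k(v)\big)$. This equals
$k+\ell+\rk\,(\Pi_j-\Pi_{k+\ell})A^*\Pi_k$, and the matrix of the last operator is
the adjoint of $C_{k,j}(v)$. A minor of $M_{k,j}(u,w)$ is a polynomial in $u$ and
$\bar w$. If that polynomial is not zero, then it does not vanish identically on
$u=w$. So $M_{k,j}(v,v)$ has the maximal rank for generic $v$.
\end{proof}

\begin{theorem}\label{thrank}
Let $k,\ell\ge0$ and $k+\ell\le j\le d$. For generic $v$,
\begin{equation}
\boxed{\ \rk C_{k,j}(v)=\min\big(k,\;j-k-\ell,\;\delta_\ell(A)\big)\ }
\end{equation}
and for every $v$ the rank is at most this number.
\end{theorem}

The first two entries of the minimum are the numbers of rows and columns. The
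theorem thus says that a relation as in \eqref{defdelta} is the only possible
reason for a generic corner to lose rank. The proof is in Appendix \ref{apprank}.

\subsection{Matrices with a short recursion}

\begin{theorem}\label{thmain}
Let $\ell,t\ge0$. The operator $A$ has an $(\ell,t)$-recursion if and only if
\begin{equation}
\boxed{\ \delta_\ell(A)\le t\qquad\hbox{or}\qquad d\le 2t+\ell+2\ }
\end{equation}
\end{theorem}

\begin{proof}
We use Lemma \ref{lemwin}. If $\delta_\ell(A)\le t$, every corner has rank at
most $t$ by \eqref{upper}. If $d\le2t+\ell+2$, then $C_{k,d(v)-1}$ has $k$ rows
and at most $\max(0,2t+1-k)$ columns, so again its rank is at most $t$.

Conversely, suppose that $A$ has the recursion and $d\ge2t+\ell+3$. Apply Theorem
\ref{thrank} with $k=t+1$ and $j=2t+\ell+2\le d-1$. For generic $v$, the matrix
$C_{k,j}(v)$ has rank $\min(t+1,\delta_\ell(A))$ and is a submatrix of
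$C_{k,d(v)-1}(v)$. Hence $\delta_\ell(A)\le t$.
\end{proof}

The proof shows that, when both conditions fail, the recursion breaks down for
almost every $v$, and does so within the first $2t+\ell+2$ steps.

\section{Application: the spectral curve}\label{seccurve}

To a relation in \eqref{defdelta} we attach the curve $yq(x)-p(x)=0$. We now show
that there are very few possible curves when $d$ is large. Consider the
polynomials
\begin{equation}\label{gamma}
\gamma(x,y)=\alpha xy+\beta x+\bar\beta y+c,\qquad
\alpha,c\in\mathbb R,\quad |\beta|^2>\alpha c .
\end{equation}
The equations $\gamma(\zeta,\bar\zeta)=0$ are those of the lines and circles of
the complex plane. We write
$\gamma[A]=\alpha A^*A+\beta A+\bar\beta A^*+c$.

\begin{theorem}\label{thcurve}
Let $g,q\neq0$ and $r=\deg g+\deg_0(p,q)+\rk g(A)^*\Phi(p,q)$. If $d\ge r^2+2$,
then
\[
yq(x)-p(x)=f(x)\,\gamma(x,y)
\]
for some polynomial $f$ and some $\gamma$ of the form \eqref{gamma}.
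\end{theorem}

The proof is in Appendix \ref{appcurve}. For the relation $A^*=p(A)/q(A)$, which
makes $A$ normal, a linear threshold is known \cite{Liesen,KN}. Section
\ref{excycle} shows that the general threshold is quadratic.

\begin{corollary}\label{corcircle}
Let $r\ge1$ and $d\ge\max(r^2+2,2r+3)$. Then $A$ has a $(0,r)$-recursion if and
only if there are nonzero polynomials $f,g$ and a line or circle $\gamma$ with
\begin{equation}\label{circle}
\boxed{\ \deg f+\deg g+\rk\, g(A)^*\,\gamma[A]\,f(A)\le r-1\ }
\end{equation}
For nonderogatory $A$ the condition is simply $\rk\gamma[A]\le r-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmain}, the recursion exists if and only if $\delta_0(A)\le r$.
If $yq-p=f\gamma$, then $\Phi(p,q)=\gamma[A]f(A)$ and $\deg_0(p,q)=\deg f+1$. So
\eqref{circle} implies $\delta_0(A)\le r$. The converse follows by applying
Theorem \ref{thcurve} to a minimizer in \eqref{defdelta}. The last statement
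follows from \eqref{corank}.
\end{proof}

To interpret \eqref{circle}, let $\kappa$ be the rank that appears there. Let $B$
be the restriction of $A$ to the invariant subspace $\ran\,(fg)(A)$. On the
quotient by this subspace, $A$ has a minimal polynomial of degree less than $r$.
The operator $\gamma[B]$ is the compression of $\gamma[A]$ to a subspace of both
$\ran f(A)$ and $\ran g(A)$, so its rank is at most $\kappa$. After shifting and
scaling $A$, we may assume that $\gamma[B]$ is a nonzero multiple of $B-B^*$ or of
$B^*B-1$. In the first case $B$ differs from its Hermitian part by rank at most
$\kappa$. In the second case the same holds with a unitary polar factor of $B$.

\section{Application: storage of optimal solvers}\label{secsolver}

Definition \ref{defrec} applies $A$ to the newest basis vector. An algorithm
might apply it to some other stored vector, or never form the basis at all. We
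show that this gains essentially at most a factor two.

Let $A$ be invertible. The optimal iterates for the system $A\xi=v$, with zero
initial guess, are $\xi_k=\Pi_kA^{-1}v$. For a positive definite $A$ and the inner
product $\ip{A\,\cdot}{\cdot}$ they are the conjugate gradient iterates. For the
inner product $\ip{A\,\cdot}{A\,\cdot}$ they are the GMRES iterates. The map $A$
is an isometry from this last inner product to $\ip{\cdot}{\cdot}$, and it
commutes with $A$. So the defect which governs GMRES is the defect for the
original inner product.

A \emph{solver with $m$ vectors} for $v$ is a sequence of subspaces
$\cU_0,\cU_1,\dots$ such that
\begin{equation}\label{solver}
\dim\cU_k\le m,\qquad \xi_k\in\cU_k,\qquad
\cU_{k+1}\subset\cU_k+\C\,Au_k\quad\hbox{for some }u_k\in\cU_k .
\end{equation}
Here $\cU_k$ is the span of all the vectors in memory at step $k$. Each step uses
one product by $A$ and any number of linear combinations. Nothing is assumed about
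$\cU_0$, or about how the scalars are found.

\begin{theorem}\label{thsolver}
Let $A$ be invertible. Every $v\neq0$ has a solver with $\delta_0(A)+2$ vectors
and with $\cU_0=\C v$. If $d\ge4m+2$ and $\delta_0(A)\ge2m$, then a generic $v$ has
no solver with $m$ vectors.
\end{theorem}

The proof is in Appendix \ref{appsolver}. It gives the same lower bound for
schemes which are asked to deliver $v_k$ instead of $\xi_k$.

\section{Examples}\label{secex}

\subsection{One auxiliary vector}

Let $r=1$ and $d\ge5$ in Corollary \ref{corcircle}. The condition is
$\gamma[A]=0$. So a $(0,1)$-recursion exists exactly for shifted and scaled
Hermitian and unitary matrices, the cases of Lanczos and of Gragg.

\subsection{The Barth--Manteuffel condition is not necessary}\label{exblock}

Let $S$ be a Hermitian $N\times N$ matrix with distinct eigenvalues, and let
\[
A=\begin{pmatrix}S&I\\0&I\end{pmatrix}.
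\]
The range of $A-1$ lies in the first summand, on which $A-A^*$ compresses to
zero. So $(A-1)^*(A^*-A)(A-1)=0$ and $\delta_0(A)\le3$. Thus $A$ has a
$(0,3)$-recursion for every $N$. On the other hand, the lower left block of
$A^*q(A)-p(A)$ is $q(S)$. Hence
\[
\deg q+\rk\big(A^*q(A)-p(A)\big)\ge N
\]
for all $p$ and all $q\ne0$. The factor $g(A)^*$ in \eqref{defdelta} is therefore
needed.

\subsection{The threshold is quadratic}\label{excycle}

Let $m\ge4$ and $a>0$. Let $A_a$ be the weighted cyclic shift on $\C^{m+1}$ with
$m$ weights equal to $a$ and one equal to $a^{2-m}$. Then $A_a^{m+1}=a^2$, so
\[
A_a^*-A_a^m=(A_a^*A_a-a^2)A_a^{-1}
\]
has rank at most one. Let $A$ be the direct sum of $m$ such blocks with distinct
values of $a$. Its eigenvalues are distinct, $d=m(m+1)$, and $\delta_0(A)\le2m$.

Now take $\gamma$ as in \eqref{gamma}. If $\beta\ne0$, a vector in the kernel of
$\gamma[A_a]$ is determined by two consecutive entries, so each block has rank at
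least $m-1$. If $\beta=0$, then $\gamma[A_a]$ is diagonal with $m$ entries equal
to $\alpha a^2+c$, and this number vanishes for at most one block. In both cases
$\rk\gamma[A]\ge m(m-1)>2m-1$.

With $r=2m$, the matrix $A$ has a $(0,r)$-recursion and violates \eqref{circle},
although $d=r^2/4+r/2\ge 2r+3$.

\subsection{Convection--diffusion}

Let $A$ be a $d\times d$ tridiagonal Toeplitz matrix with symbol
$\phi(\zeta)=a\zeta+c+b/\zeta$, where $ab\neq0$ and $|a|\ne|b|$. It is
nonderogatory. The symbol of $A^*$ is
$\phi^*(\zeta)=\bar b\zeta+\bar c+\bar a/\zeta$. The substitution
$\zeta\mapsto b/(a\zeta)$ preserves $\phi$ but not $\phi^*$. So the Laurent
polynomial $\phi^*q(\phi)-p(\phi)$ is nonzero whenever $q\ne0$.

Let $n=\deg_0(p,q)$. Apart from the first and last $n+1$ rows, the rows of
$\Phi(p,q)$ are shifts of the coefficient sequence of this Laurent polynomial,
and are therefore independent. Hence $n+\rk\Phi(p,q)\ge\max(n,d-n-2)$, and
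$\delta_0(A)\ge d/2-1$. If $A$ is invertible, Theorem \ref{thsolver} shows that,
for a generic right-hand side, every implementation of GMRES of the form
\eqref{solver} stores at least $(d-1)/4$ vectors. This is so even though
$A^*A-AA^*$ has rank at most two.

\section{Conclusion}

The size of the window in the Arnoldi process is the rank of a
Christoffel--Darboux matrix, and we have computed that rank for every matrix. This
extends the Faber--Manteuffel theorem to multiple recursions of all lengths, with
the exact exceptional range $d\le2t+\ell+2$. Once $d$ is large, the only spectral
curves are lines and circles.

Our results concern exact arithmetic, and we make no claim about numerical
stability. They also use complex starting vectors, through Lemma \ref{lemmixed};
the problem restricted to real vectors is not treated. We have not found the best
threshold in Theorem \ref{thcurve}, which lies between about $r^2/4$ and $r^2$,
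and we do not know whether the factor two in Theorem \ref{thsolver} is attained.

\appendix

\section{Three lemmas on generic ranks}\label{applem}

Let $\cY$ be a finite-dimensional complex vector space. The first lemma is a
classical tool for spaces of matrices of bounded rank and for locally linearly
dependent operators \cite{Flanders,BS}.

\begin{lemma}\label{lemtan}
Let $\mathcal S$ be a linear space of maps $\cH\to\cY$, and let $v$ maximize
$\dim\mathcal Sv$. If $S\in\mathcal S$ and $Sv=0$, then
$\ran S\subset\mathcal Sv$.
\end{lemma}

\begin{proof}
Let $S_1v,\dots,S_\rho v$ be a basis of $\mathcal Sv$, and suppose that
$Su\notin\mathcal Sv$. For small $\varepsilon\ne0$, the vectors
$S_i(v+\varepsilon u)$ and $S(v+\varepsilon u)/\varepsilon=Su$ are independent.
This contradicts the choice of $v$.
\end{proof}

In the next lemma, $\cF$ is either $\C[x]^2$ with the subspaces
$\cF_k=\cP_{k+\ell}\times\cP_k$, or $\C[x]$ with $\cF_k=\cP_k$. In both cases
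$\cF_{i+1}=\cF_i+x\cF_i$ for $i\ge1$. Let $\Psi$ be a linear map from $\cF$ to the
linear maps $\cH\to\cY$, such that $\Psi(fz)=\Psi(z)f(A)$ for all polynomials $f$.
Put
\begin{gather*}
\rho_k=\max_v\dim\Psi(\cF_k)v,\qquad \rho_\infty=\max_v\dim\Psi(\cF)v,\\
\cZ_k(v)=\{z\in\cF_k:\ \Psi(z)v=0\}.
\end{gather*}
Each maximum is attained outside a proper algebraic subset of $\cH$.

\begin{lemma}\label{lemgrow}
If $k\ge0$ and $\rho_k<\rho_\infty$, then $\rho_{k+1}>\rho_k$.
\end{lemma}

\begin{proof}
Suppose that $\rho_{k+1}=\rho_k$, and choose $v$ attaining $\rho_k$, $\rho_{k+1}$
and $\rho_\infty$. Then $\Psi(\cF_{k+1})v=\Psi(\cF_k)v$, so
$\cF_{k+1}=\cF_k+\cZ_{k+1}(v)$. Let $\mathcal I$ be the $\C[x]$-module generated by
$\cZ_{k+1}(v)$. By induction on $i\geq k+1$ we get $\cF_i\subset\cF_k+\mathcal I$.
For $z\in\cZ_{k+1}(v)$, Lemma \ref{lemtan} gives
\[
\Psi(fz)v\in\ran\Psi(z)\subset\Psi(\cF_{k+1})v=\Psi(\cF_k)v .
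\]
Hence $\Psi(\cF)v=\Psi(\cF_k)v$, that is $\rho_\infty=\rho_k$.
\end{proof}

For a linear map $G:\cH\to\cY$ define
\[
\nu(G)=\min_{f\ne0}\big(\deg f+\rk Gf(A)\big).
\]
Replacing $f$ by $\gcd(f,\chi)$ does not change $\ran f(A)$. So the minimum may be
taken over the finitely many monic divisors of $\chi$.

\begin{lemma}\label{lemone}
We have $\max_v\dim G\cK(v)=\nu(G)$ and $\max_v\dim G\cK_k(v)=\min(k,\nu(G))$.
\end{lemma}

\begin{proof}
Take $\cF=\C[x]$ and $\Psi(f)=Gf(A)$. Here $\rho_0=0$ and $\rho_{k+1}\le\rho_k+1$,
so Lemma \ref{lemgrow} gives $\rho_k=\min(k,\rho_\infty)$. Division by $f$ gives
$\rho_\infty\le\nu(G)$. Write $\rho(G)$ for $\rho_\infty$. We prove
$\nu(G)\le\rho(G)$ by induction on $\rho(G)$.

Choose $v$ attaining $\rho(Gf(A))$ for every monic divisor $f$ of $\chi$. The
space $\cZ=\{h\in\C[x]:\ Gh(A)v=0\}$ has codimension $\rho(G)$ and contains
$\chi$. Let $f$ be the monic greatest common divisor of its elements. It divides
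$\chi$.

If $f=1$, write $1=\sum_i h_ie_i$ with $h_i\in\cZ$ and $e_i\in\C[x]$. Lemma
\ref{lemtan} gives $\ran Gh_i(A)\subset G\cK(v)$. Hence $\ran G\subset G\cK(v)$,
and $\nu(G)\le\rk G\le\rho(G)$. This covers the case $\rho(G)=0$.

If $\deg f>0$, the inclusions $\cZ\subset f\,\C[x]\subset\C[x]$ give
\[
\rho(G)=\deg f+\dim Gf(A)\cK(v)=\deg f+\rho(Gf(A)).
\]
By induction the right side is at least $\deg f+\nu(Gf(A))$, which is at least
$\nu(G)$.
\end{proof}

\section{Proof of Theorem \ref{thrank}}\label{apprank}

We first treat the dependence on $v$, and then the dependence on $w$.

\subsection{Extraction of the curve}

Let $G_1,G_2:\cH\to\cY$ be linear maps. We use the notation of Lemma
\ref{lemgrow} with $\cF=\C[x]^2$ and
\[
\Psi(p,q)=G_2\,q(A)-G_1\,p(A).
\]

\begin{proposition}\label{proptwo}
Let $k\geq0$. If $\rho_k<\min(2k+\ell,\nu(G_1))$, then there is a pair $z=(p,q)$
with $q\neq0$ and
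\[
k+\ell+\deg_\ell z+\rk\Psi(z)\le\rho_k .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the first dependence.}
Lemma \ref{lemone} gives $\nu(G_1)\le\rho_\infty$. So
$\rho_0<\rho_1<\dots<\rho_{k+1}$ by Lemma \ref{lemgrow}. Also
$\rho_0=\min(\ell,\nu(G_1))$ and $\rho_0<\nu(G_1)$, so $\rho_0=\ell$. Let $n$ be
the least index with $\rho_n<2n+\ell$. Then $1\le n\le k$ and
$\rho_{n-1}=2n+\ell-2$. Strict growth gives
\[
\rho_n=2n+\ell-1,\qquad \rho_{n+1}\ge2n+\ell,\qquad \rho_k\ge k+\ell+n-1 .
\]
It is therefore enough to find $z=(p,q)$ with $q\ne0$ and
\begin{equation}\label{goal}
\deg_\ell z+\rk\Psi(z)\le n-1 .
\end{equation}

Let $\Omega$ be the nonempty open set of vectors $v$ for which $\Psi(\cF_n)v$,
$\Psi(\cF_{n+1})v$ and $G_1\cK_{n+\ell}(v)$ have maximal dimension. For
$v\in\Omega$,
\[
\dim\cZ_n(v)=1,\qquad \dim\cZ_{n+1}(v)\le2 .
\]
The dimension of $G_1\cK_{n+\ell}(v)$ is $\min(n+\ell,\nu(G_1))$. It is at most
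$\rho_n<\nu(G_1)$, so it equals $n+\ell$. Thus $\cZ_n(v)$ contains no nonzero pair
of the form $(p,0)$. Let $\varrho_v\in\C(x)$ be the ratio $p/q$ for a generator
$(p,q)$ of $\cZ_n(v)$.

\medskip
\emph{Step 2: the next dependence has the same ratio.}
Since $\rho_n<\dim\cF_n$, the space $\cZ_n(u)$ is nonzero for \emph{every} vector
$u$. For $v\in\Omega$ and $\lambda\in\C$ we have
\[
(x-\lambda)\,\cZ_n\big((A-\lambda)v\big)\subset\cZ_{n+1}(v).
\]
So for each $\lambda$ the space $\cZ_{n+1}(v)$ contains a nonzero pair vanishing at
$\lambda$. It cannot be one-dimensional, so it has a basis $z_i=(p_i,q_i)$,
$i=0,1$. The determinant $p_0q_1-p_1q_0$ vanishes at every $\lambda$, hence
identically. Since $\cZ_n(v)\subset\cZ_{n+1}(v)$, we conclude that
\begin{equation}\label{line}
p=\varrho_v\,q\qquad\hbox{for all }(p,q)\in\cZ_{n+1}(v).
\end{equation}

\medskip
\emph{Step 3: the ratio does not depend on $v$.}
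Fix $v\in\Omega$ and a basis $z_0,z_1$ as above. By \eqref{line}, $q_0$ and $q_1$
are linearly independent over $\C$. Write $q_1/q_0=f_1/f_0$ in lowest terms. This
rational function is not constant, and
\begin{equation}\label{syz}
f_1z_0=f_0z_1 .
\end{equation}
Replacing $z_0$ by $z_0+cz_1$ replaces $f_0$ by $f_0+cf_1$. As $f_0$ and $f_1$ have
no common root, each eigenvalue of $A$ is a root of $f_0+cf_1$ for at most one $c$.
We may therefore assume that $f_0(A)$ is invertible.

The spaces $\cZ_{n+1}$ are the kernels of a holomorphic family of matrices of
constant rank on $\Omega$. So $z_0,z_1$ extend to a holomorphic basis near $v$. Let
$\partial_u$ be the derivative at $v$ in the direction $u\in\cH$, and put
$\eta(u)=\partial_u\varrho$. This is a linear map $\eta:\cH\to\C(x)$. Put also
$\Theta(p,q)=p-\varrho_vq$. Differentiating $p_i=\varrho\,q_i$ and $\Psi(z_i)v=0$
gives
\begin{equation}\label{deriv}
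\Theta(\partial_uz_i)=q_i\,\eta(u),\qquad \Psi(\partial_uz_i)v=-\Psi(z_i)u .
\end{equation}
By \eqref{syz}, $\Psi(z_0)f_1(A)u=\Psi(z_1)f_0(A)u$. The second identity in
\eqref{deriv} then shows that
\[
\partial_{f_1(A)u}\,z_0-\partial_{f_0(A)u}\,z_1\in\cZ_{n+1}(v).
\]
By \eqref{line}, $\Theta$ vanishes on this pair. The first identity in
\eqref{deriv} now gives
\[
\eta\big(f_1(A)u\big)=\frac{f_1}{f_0}\;\eta\big(f_0(A)u\big)\qquad(u\in\cH).
\]
Since $f_0(A)$ is onto, the finite-dimensional space $\eta(\cH)\subset\C(x)$ is
stable under multiplication by $f_1/f_0$. Multiplication by a nonconstant rational
function has no eigenvector. Hence $\eta=0$. This holds at every point of $\Omega$,
so $\varrho_v$ is constant on some ball $\mathcal B\subset\Omega$.

\medskip
\emph{Step 4: the rank.}
Write the constant value of $\varrho_v$ as $p/q$ in lowest terms. Put $s=(p,q)$,
$m=\deg_\ell s$ and $G=\Psi(s)$. For $v\in\mathcal B$, a generator of $\cZ_n(v)$
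has the form $hs$ with $0\ne h\in\cP_{n-m}$, and $Gh(A)v=0$. Thus $m<n$, and
$\dim G\cK_{n-m}(v)<n-m$ on $\mathcal B$. The ball contains a generic vector, so
Lemma \ref{lemone} gives $\nu(G)\le n-m-1$. Let $f$ attain $\nu(G)$. Then $z=fs$
satisfies \eqref{goal}.
\end{proof}

\subsection{End of the proof}

The upper bound follows from \eqref{upper} and the size of $C_{k,j}$. By Lemma
\ref{lemmixed}, it remains to show that
\begin{equation}\label{lower}
\max_{v,w}\rk M_{k,j}(v,w)\ge\min\big(j,\;2k+\ell,\;k+\ell+\delta_\ell(A)\big).
\end{equation}

Fix $v$, and let $G$ be the orthogonal projector onto $\Phi(\cF_k)v$. Then
$\rk M_{k,j}(v,w)=\dim G\cK_j(w)$. For a polynomial $g$ we have
$\rk Gg(A)=\dim g(A)^*\Phi(\cF_k)v$. Lemma \ref{lemone}, applied to the variable
$w$, gives
\[
\max_w\rk M_{k,j}(v,w)
=\min\Big(j,\ \min_{g\mid\chi}\big[\deg g+\dim g(A)^*\Phi(\cF_k)v\big]\Big).
\]
There are finitely many monic divisors $g$ of $\chi$. So one vector $v$ maximizes
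all the dimensions on the right at once. For a given $g$ the maximum is the number
$\rho_k$ of Proposition \ref{proptwo}, with
\[
G_1=g(A)^*,\qquad G_2=g(A)^*A^*,\qquad \Psi=g(A)^*\Phi .
\]
If $d(u)=d$, the orthogonal projection of $g(A)^*\cK(u)$ on $\cK(u)$ is the range
of $g(Q)^*$, where $Q$ is the restriction of $A$ to $\cK(u)$. By \eqref{corank} and
Lemma \ref{lemone}, $\nu(G_1)\ge d-\deg g$. There are now three cases.
\begin{itemize}
\item If $\rho_k\ge2k+\ell$, then $\deg g+\rho_k\ge2k+\ell$.
\item If $\rho_k\ge\nu(G_1)$, then $\deg g+\rho_k\ge d\ge j$.
\item Otherwise Proposition \ref{proptwo} and \eqref{defdelta} give
$\deg g+\rho_k\ge k+\ell+\delta_\ell(A)$.
\end{itemize}
This proves \eqref{lower}. \qed

\section{Proof of Theorem \ref{thcurve}}\label{appcurve}

We intersect the curve with its mirror image. For normal matrices this is the usual
B\'ezout count; compare \cite{FM,Liesen}.

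Choose $v$ with $d(v)=d$. For a polynomial $F(x,y)=\sum F_{ab}x^ay^b$ put
\[
F[Q]=\sum F_{ab}P^bQ^a,\qquad F^\#(x,y)=\overline{F(\bar y,\bar x)} .
\]
Then $F^\#[Q]=F[Q]^*$. Multiplying $F$ by $h(x)y^b$ replaces $F[Q]$ by
$P^bF[Q]h(Q)$. Hence, for every polynomial $S(x,y)\neq0$,
\begin{equation}\label{prod}
\rk\,(SF)[Q]\le(1+\deg_yS)\,\rk F[Q].
\end{equation}

Write $(p,q)=f\cdot(p_0,q_0)$ with $p_0,q_0$ coprime, and put
\[
m=\deg_0(p_0,q_0)\le r,\qquad E(x,y)=yq_0(x)-p_0(x).
\]
The polynomial $E$ is irreducible. The compression of $g(A)^*\Phi(p,q)$ to $\cK(v)$
is $g(Q)^*E[Q]f(Q)$. By \eqref{corank},
\begin{equation}\label{rkE}
\rk E^\#[Q]=\rk E[Q]\le\rk g(A)^*\Phi(p,q)+\deg g+\deg f=r-m .
\end{equation}

The polynomial $E^\#$ has degree at most $1$ in $x$, and degree $m$ in $y$. So
\[
\Delta(x)=q_0(x)^m\,E^\#\big(x,p_0(x)/q_0(x)\big)
\]
is a polynomial of degree at most $m^2+1$. For $1\le b\le m$, the polynomial
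$(q_0y)^b-p_0^b$ is divisible by $E$, with a quotient of degree $b-1$ in $y$.
Therefore
\begin{equation}\label{res}
\Delta=q_0^mE^\#-SE,\qquad \deg_yS\le m-1,
\end{equation}
where $S=0$ if $m=0$. By \eqref{prod} and \eqref{rkE},
$\rk\Delta(Q)\le(m+1)(r-m)$. If $\Delta\ne0$, then \eqref{corank} gives
\[
d\le m^2+1+(m+1)(r-m)=m(r-1)+r+1\le r^2+1,
\]
contrary to the hypothesis. So $\Delta=0$.

By \eqref{res}, $E$ divides $q_0^mE^\#$. It is irreducible and involves $y$, so it
divides $E^\#$, which is irreducible too. Thus $E^\#$ is a constant multiple of
$E$, and the constant has modulus one because $E^{\#\#}=E$. After moving a constant
from $E$ to $f$ we have $E^\#=E$. Then $E$ has degree one in each variable, and
\[
E=\alpha xy+\beta x+\bar\beta y+c,\qquad \alpha,c\in\mathbb R .
\]
Irreducibility gives $|\beta|^2\ne\alpha c$. If $|\beta|^2<\alpha c$, then
\[
\alpha E[Q]=(\alpha Q+\bar\beta)^*(\alpha Q+\bar\beta)+\alpha c-|\beta|^2
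\]
is positive definite. Its rank is then $d>r$, which contradicts \eqref{rkE}. Hence
$|\beta|^2>\alpha c$. \qed

\section{Proof of Theorem \ref{thsolver}}\label{appsolver}

Throughout, $\ell=0$. We have
\begin{equation}\label{step}
\xi_{a+1}-\xi_a=\ip{A^{-1}v}{v_a}\,v_a .
\end{equation}

\subsection{Upper bound}

Take the windows of a $(0,\delta_0(A))$-recursion, which exists by Theorem
\ref{thmain}, and put $\cW_k=0$ for $k\ge d(v)-1$. The spaces
$\cU_k=\cW_k+\C v_k+\C\xi_k$, with $u_k=v_k$, satisfy \eqref{solver} by
\eqref{rec1}, \eqref{rec2} and \eqref{step}.

\subsection{Lower bound}

We first check that the scalars in \eqref{step} are nonzero for generic $v$ and
$a<d$. Let $d(v)=d$. If $\ip{A^{-1}v}{v_a}=0$, then the nonzero vector
$v_a\in\cK_{a+1}(v)$ is orthogonal to $A^{-1}v,v,\dots,A^{a-1}v$. So
\[
D(u,w)=\det\big(\ip{A^{i-1}u}{A^{i'}w}\big)_{0\le i,i'\le a}
\]
vanishes at $u=w=v$. But $D$ is a nonzero polynomial in $u$ and $\bar w$, because
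$D(Aw,w)$ is a positive Gram determinant when $d(w)=d$. Hence $D(v,v)\neq0$ for
generic $v$.

Now let $k=2m$ and $j=4m+1\le d-1$. Take $v$ generic, so that $d(v)=d$, the scalars
in \eqref{step} are nonzero for $a<d$, and Theorem \ref{thrank} gives
\begin{equation}\label{big}
\rk C_{k,j-1}(v)=\min(2m,\delta_0(A))=2m .
\end{equation}
Suppose that $v$ has a solver with $m$ vectors. Put
\[
\cV_0=\spn(u_k,\dots,u_{j-1}),\qquad \cV=\cU_k+A\cV_0,\qquad
\cT=\spn(v_k,\dots,v_{j-1}).
\]
By \eqref{solver}, $\cV$ contains $\cU_k,\dots,\cU_j$. So it contains $\cV_0$ and,
by \eqref{step}, also $\cT$. We have $\dim\cV\le m+\dim\cV_0\le m+j-k$. In
particular $\cV_0$ has codimension at most $m$ in $\cV$. Since $A\cV_0\subset\cV$,
\[
\dim(\cT+A\cT)\le\dim(\cV+A\cV)\le\dim\cV+m\le j-k+2m .
\]
On the other hand, $Av_b$ equals $\Pi_kAv_b$ modulo $\cT$ for $k\le b\le j-2$, and
$Av_{j-1}$ has a nonzero component along $v_j$. Therefore
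\[
\dim(\cT+A\cT)=j-k+1+\rk C_{k,j-1}(v).
\]
This gives $\rk C_{k,j-1}(v)\le2m-1$, which contradicts \eqref{big}. \qed

\begin{thebibliography}{99}

\bibitem{Barth} T.~Barth, \emph{Implementation of the conjugate gradient method
using short multiple recursions}, Ph.D. thesis, University of Colorado at Denver,
1996.

\bibitem{BM} T.~Barth, T.~Manteuffel, Multiple recursion conjugate gradient
algorithms. Part I: Sufficient conditions, SIAM J. Matrix Anal. Appl. 21 (2000)
768--796.

\bibitem{BMV} B.~Beckermann, C.~Mertens, R.~Vandebril, On an economic Arnoldi
method for BML-matrices, SIAM J. Matrix Anal. Appl. 39 (2018) 737--768.

\bibitem{BR} B.~Beckermann, L.~Reichel, The Arnoldi process and GMRES for nearly
symmetric matrices, SIAM J. Matrix Anal. Appl. 30 (2008) 102--120.

\bibitem{BE} M.~Berg\`ere, B.~Eynard, Mixed correlation function and spectral curve
for the 2-matrix model, arXiv:math-ph/0605010.

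\bibitem{BEH} M.~Bertola, B.~Eynard, J.~Harnad, Duality, biorthogonal polynomials
and multi-matrix models, Comm. Math. Phys. 229 (2002) 73--120.

\bibitem{BS} M.~Bre\v sar, P.~\v Semrl, On locally linearly dependent operators and
derivations, Trans. Amer. Math. Soc. 351 (1999) 1257--1275.

\bibitem{DV} P.~Dewilde, A.-J.~van der Veen, \emph{Time-Varying Systems and
Computations}, Kluwer, 1998.

\bibitem{EG} Y.~Eidelman, I.~Gohberg, On a new class of structured matrices,
Integral Equations Operator Theory 34 (1999) 293--324.

\bibitem{FLT} V.~Faber, J.~Liesen, P.~Tich\'y, The Faber--Manteuffel theorem for
linear operators, SIAM J. Numer. Anal. 46 (2008) 1323--1337.

\bibitem{FM} V.~Faber, T.~Manteuffel, Necessary and sufficient conditions for the
existence of a conjugate gradient method, SIAM J. Numer. Anal. 21 (1984) 352--362.

\bibitem{Flanders} H.~Flanders, On spaces of linear transformations with bounded
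rank, J. London Math. Soc. 37 (1962) 10--16.

\bibitem{Gragg} W.~B.~Gragg, Positive definite Toeplitz matrices, the Arnoldi
process for isometric operators, and Gaussian quadrature on the unit circle,
J. Comput. Appl. Math. 46 (1993) 183--198.

\bibitem{JR} C.~F.~Jagels, L.~Reichel, A fast minimal residual algorithm for
shifted unitary matrices, Numer. Linear Algebra Appl. 1 (1994) 555--570.

\bibitem{KN} D.~Khavinson, G.~Neumann, On the number of zeros of certain rational
harmonic functions, Proc. Amer. Math. Soc. 134 (2006) 1077--1085.

\bibitem{Liesen} J.~Liesen, When is the adjoint of a matrix a low degree rational
function in the matrix?, SIAM J. Matrix Anal. Appl. 29 (2007) 1171--1180.

\bibitem{LS} J.~Liesen, Z.~Strako\v s, On optimal short recurrences for generating
orthogonal Krylov subspace bases, SIAM Rev. 50 (2008) 485--503.

\bibitem{SS} Y.~Saad, M.~H.~Schultz, GMRES: a generalized minimal residual
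algorithm for solving nonsymmetric linear systems, SIAM J. Sci. Statist. Comput. 7
(1986) 856--869.

\end{thebibliography}

\end{document}
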